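\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorema}{Theorem}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}

\title[The degenerate parabolic thin obstacle problem]{A maximum principle proof of regularity in the thin obstacle problem for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Banerjee, Danielli, Garofalo and Petrosyan on the thin obstacle problem associated with the fractional heat operator $(\p_t-\Delta_x)^s$, $s\in(0,1)$: the local optimal regularity of solutions, and the smoothness of the regular part of the free boundary. The argument rests on difference quotients and one explicit barrier. It uses no monotonicity formula, epiperimetric inequality or classification of blowups, and it quotes only interior estimates for linear equations. It also shows that the regular set is $C^{1,\gamma}$ jointly in space and time.
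\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Let $a\in(-1,1)$, and write $X=(x,y)\in\R^n\times\R$. This paper concerns the operator
\[
\mathscr L_aU\overset{\rm def}{=}|y|^a\p_tU-\operatorname{div}_X(|y|^a\nabla_XU)
\]
and the thin obstacle problem
\begin{equation}\label{problem}
\begin{cases}
\mathscr L_aU=0&\text{in }\Q_1^+,\\
\min\{U(x,0,t)-\psi(x,t),\,-\lim_{y\to0^+}y^a\p_yU\}=0&\text{on }Q_1.
\end{cases}
\end{equation}
Here $\Q_1^+$ is the unit parabolic half-cylinder, $Q_1$ is its flat face, and $\psi$ is the obstacle. By the extension theorem of \cite{NS}, \cite{ST}, this is the local form of the obstacle problem for $(\p_t-\Delta_x)^s$. Throughout,
\[
s=\frac{1-a}2\in(0,1),\qquad \kappa_0=1+s.
\]

A \emph{weak solution} is a function $U$ such that $U$, $\nabla_XU$, $\p_tU\in L^2(\Q_1^+,y^adXdt)$, $U\ge\psi$ on $Q_1$, and
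\begin{equation}\label{VI0}
\int_{\Q_1^+}\big(\p_tU\,\vf+\langle\nabla_XU,\nabla_X\vf\rangle\big)y^a\,dXdt\ge0
\end{equation}
for all test functions $\vf$ with $U+\vf\ge\psi$ on $Q_1$. A test function is one with $\vf,\nabla_X\vf\in L^2(|y|^adXdt)$ that vanishes near the curved side and the bottom of the cylinder. The weak solutions of \cite{BDGP} have these properties, whatever their initial and lateral data.

The \emph{coincidence set} is $\Lambda=\{U(\cdot,0,\cdot)=\psi\}\subset Q_1$. Its complement in $Q_1$ is denoted by $\Omega$, and its boundary relative to $Q_1$ is the \emph{free boundary} $\Gamma$.

\subsection{Notations}
We keep the notation of \cite{BDGP}. The balls of radius $r$ in $\R^n$ and $\R^{n+1}$ are $B_r$ and $\B_r$, and
\[
Q_r=B_r\times(-r^2,0],\qquad \Q_r=\B_r\times(-r^2,0],\qquad \Q_r^+=\Q_r\cap\{y>0\}.
\]
Centers other than the origin are shown in parentheses. We identify $Q_r$ with $\Q_r\cap\{y=0\}$, and write $x=(x',x_n)$. For $\xi\in\R^n\times\R$, the derivative of $V$ along $\xi$ in the variables $(x,t)$ is $V_\xi$; also $V_n=\p_{x_n}V$. For $h\in\R^n$ we set
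\[
V^{[h]}(x,y,t)=V(x+h,y,t)+V(x-h,y,t)-2V(x,y,t).
\]

We abbreviate $L^2_a=L^2(|y|^adXdt)$ and $\LL=|y|^{-a}\mathscr L_a$. The inequality $\LL w\ge G$ means that $w,\nabla_Xw,\p_tw$ are locally in $L^2_a$ and that
\[
\int\big(\p_tw\,\vf+\langle\nabla_Xw,\nabla_X\vf\rangle-G\vf\big)|y|^a\ge0
\]
for all nonnegative test functions supported in the set in question.

The parabolic H\"older classes $H^{\ell,\ell/2}$ are those of \cite{DGPT}. In particular, $\psi\in H^{4,2}$ means that $\p_x^k\p_t^j\psi$ is bounded for $|k|+2j\le4$. The norm of $U$ in $H_a^{1+\gamma,(1+\gamma)/2}$ is the sum of the norm of $U$ in $C_t^{(1+\gamma)/2}$ and the norms of $\nabla_xU$ and $y^a\p_yU$ in $H^{\gamma,\gamma/2}$.

\subsection{Main results}
The following are Theorems 1 and 2 of \cite{BDGP}.

\begin{theorema}[Regularity of solutions]\label{T1}
There are $\gamma\in(0,1)$ and $C$, depending only on $n$ and $a$, with the following property. If $\psi\in H^{4,2}(Q_1)$, $U$ is a weak solution of \eqref{problem}, and $M=\|U\|_{L^2_a(\Q_1^+)}+\|\psi\|_{H^{4,2}(Q_1)}$, then
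\begin{enumerate}[\upshape(i)]
\item $\|U\|_{H_a^{1+\gamma,(1+\gamma)/2}(\overline{\Q_{1/2}^+})}+\|\p_tU\|_{L^\infty(\Q_{1/2}^+)}\le CM$;
\item $\|U(\cdot,y,\cdot)\|_{H^{\kappa_0,\kappa_0/2}(\overline{Q_{1/2}})}\le CM$ for every $y\in[0,1/2]$.
\end{enumerate}
\end{theorema}

A point $(x_0,t_0)\in\Gamma$ is \emph{regular} if
\begin{equation}\label{regular}
0<\limsup_{r\to0}\,r^{-\kappa_0}\|U(\cdot,0,t_0)-\psi(\cdot,t_0)\|_{L^\infty(B_r(x_0))}<\infty.
\end{equation}
Since $\p_tU$ is locally bounded and $\kappa_0<2$, taking the norm of $U(\cdot,0,\cdot)-\psi$ over $Q_r(x_0,t_0)$ gives the same upper limit. The set of regular points is $\Gamma_{\kappa_0}$.

\begin{theorema}[Smoothness of the regular set]\label{T2}
Under the assumptions of Theorem~\ref{T1}, $\Gamma_{\kappa_0}$ is relatively open in $\Gamma$. Near each of its points it is, up to a rotation of $\R^n$, a graph $x_n=g(x',t)$ with $g\in H^{1+\gamma,(1+\gamma)/2}$. In fact, both $\nabla_{x'}g$ and $\p_tg$ belong to $H^{\gamma,\gamma/2}$.
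\end{theorema}

The last assertion is not in \cite{BDGP}, and comes here at no extra cost. For earlier results of this kind see \cite{PZ}, \cite{TL} when $a=0$, and \cite{ACM}, \cite{HT} for general $a$.

The proof in \cite{BDGP} bounds $\p_tU$, following \cite{PZ}, and then treats each time slice as an elliptic problem. It draws on the elliptic optimal regularity and classification of blowups \cite{CSS}, \cite{CDS}, on the Almgren, Poon and Weiss monotonicity formulas, on the epiperimetric inequality of \cite{GPPS}, and on the companion paper \cite{BDGP2}. Direct proofs of the epiperimetric inequality \cite{CSV}, \cite{Car} shorten one of these steps and leave the others in place.

The closest work to ours is that of Caffarelli, Ros-Oton and Serra \cite{CRS} and of Figalli, Ros-Oton and Serra \cite{FRS}, on other nonlocal obstacle problems. We take from them the overall plan: use semiconvexity, blow up at a scale where the growth is subquadratic, and deduce the optimal regularity from that of the free boundary (for this order see also \cite{KRS}). Those papers classify the blowups, and rely on boundary Harnack theorems and on boundary regularity for linear equations. We avoid these inputs as follows, where $V=U-\psi$.
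\begin{enumerate}[1)]
\item The blowup is not identified. We need only one direction, say $e_n$, along which it increases, and convexity provides it.
\item The barrier then bounds $|\nabla_xV|$, $|\p_tV|$ and $(V_{nn})^-$ by a multiple of $V_n$. The last two bounds give the Carleson estimate and the backward Harnack inequality in a few lines.
\item Iterating the same barrier gives the regularity of $\Gamma$ and the exact growth $r^{\kappa_0}$.
\item Growth is turned into regularity by one subsolution estimate for $V^{[h]}$.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{L:sub} is the difference quotient argument of \cite{PZ}, \cite{BDGP}, which we also apply to second differences; other routes to semiconvexity are in \cite{AC04}, \cite{ACM}, \cite{RTW}. Lemma~\ref{L:bar} is a variant of the positivity lemma of \cite{ACS}, \cite{CSS}, \cite{DGPT}. De Silva and Savin \cite{DS} showed that such a lemma can drive a boundary Harnack argument. Applying that argument to ratios of derivatives goes back to \cite{AC85}, and the use of a space-time cone of monotonicity to remove the waiting time to \cite{ACS96}. All of these ingredients are proved below in the form in which they are used.

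Section~\ref{S:loc} contains the basic estimates and the barrier. Section~\ref{S:cone} produces the cone of monotonicity, and Section~\ref{S:reg} derives its consequences. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S:proofs}. The Appendix states the linear facts (A1)--(A4) that we quote.

\section{Localized estimates}\label{S:loc}

\subsection{Reduction to zero obstacle}
We call $V$ a \emph{solution} in $\Q_R$ with right-hand side $F=F(x,t)$ if $V$ is even in $y$, $V\ge0$ on $Q_R$, the functions $V,\nabla_XV,\p_tV$ are in $L^2_a$, and
\begin{equation}\label{VI}
\int_{\Q_R}\big(\p_tV\,\vf+\langle\nabla_XV,\nabla_X\vf\rangle-F\vf\big)|y|^a\ge0
\end{equation}
for all test functions with $V+\vf\ge0$ on $Q_R$. We set
\[
\|F\|_*=\|F\|_\infty+\|\nabla_{x,t}F\|_\infty+\|D_x^2F\|_\infty.
\]
By \eqref{VI0}, the even extension of $U(x,y,t)-\psi(x,t)$ is a solution with $F=\Delta_x\psi-\p_t\psi$, and $\|F\|_*\le C\|\psi\|_{H^{4,2}}$. The class of solutions is invariant under multiplication by positive constants, parabolic scaling, rotations in $x$, and translations in $(x,t)$.

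Every solution satisfies $\LL V\ge F$. Equality holds in $\{y\ne0\}$, where $V$ is classical by (A4). Once $V$ is known to be continuous, equality also holds near $\Omega=\{V(\cdot,0,\cdot)>0\}$. \emph{Pointwise statements about derivatives of $V$ refer to $\{y\neq0\}$.}

\subsection{Lipschitz bounds and semiconvexity}

\begin{lemma}\label{L:sub}
Let $V$ be a solution with right-hand side $F$. Suppose that $\LL W\ge G$ and that $W\ge0$ on $\{y=0\}$. Then $\LL(V-W)^+\le\|F-G\|_\infty$.
\end{lemma}

\begin{proof}
Let $w=V-W$ and $\chi=\min\{w^+/\ve,1\}$, and let $0\le\eta\le1$ be a smooth test function. On $\{y=0\}$ we have $\ve\eta\chi\le w^+\le V$, so $\vf=-\ve\eta\chi$ is allowed in \eqref{VI}. Testing the inequality for $W$ with $\eta\chi$ and combining the two, we get
\[
\int\big(\p_tw\,\eta\chi+\langle\nabla_Xw,\nabla_X(\eta\chi)\rangle\big)|y|^a\le\int(F-G)\eta\chi\,|y|^a.
\]
Discard the term $\eta\langle\nabla_Xw,\nabla_X\chi\rangle\ge0$ and let $\ve\to0$.
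\end{proof}

\begin{prop}\label{P:basic}
Let $V$ be a solution in $\Q_1$ with
\begin{equation}\label{norm}
\|V\|_{L^2_a(\Q_1)}+\|F\|_*\le1,
\end{equation}
and let $\rho<1$. Then, with $C=C(n,a,\rho)$ and for small $h\in\R^n$,
\begin{gather*}
|V|+|\nabla_{x,t}V|\le C\quad\text{and}\quad D_x^2V\ge-C\quad\text{in }\Q_\rho,\\
\|\nabla_XV\|_{L^2_a(\Q_\rho)}\le C,\qquad \|V^{[h]}\|_{L^2_a(\Q_\rho)}\le C|h|^2.
\end{gather*}
Moreover, $V$ is H\"older continuous in $\Q_\rho$, with exponent depending on $n,a$ and norm at most $C$.
\end{prop}

\begin{proof}
The cylinder shrinks slightly at each step. Lemma~\ref{L:sub} applies to the pairs $(V,0)$ and $(0,V)$. Hence (A1) bounds $V$ in $L^\infty$ and $\nabla_XV$ in $L^2_a$.

Next, let $V^\tau=(V-V(\cdot,\cdot-\tau))/\tau$ for small $\tau>0$, and let $0\le\eta\le1$ be a cutoff. We may take $\vf=-\tau\eta^2V^\tau$ in \eqref{VI}, because $V+\vf$ is a convex combination of $V$ and its translate. We have
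\[
2\tau\langle\nabla_XV,\nabla_XV^\tau\rangle\ge|\nabla_XV|^2-|\nabla_XV(\cdot,\cdot-\tau)|^2 .
\]
Shifting the time variable therefore gives $\int\eta^2\langle\nabla_XV,\nabla_XV^\tau\rangle|y|^a\ge-C$. Letting $\tau\to0$, we obtain
\[
\int\eta^2(\p_tV)^2|y|^a\le C+\int\eta|\p_tV|\big(|F|+2|\nabla_XV||\nabla_X\eta|\big)|y|^a.
\]
So $\p_tV$ is bounded in $L^2_a$.

For a small translation $\xi$ in $(x,t)$, put $w=V(\cdot+\xi)-V$. Then $\|w\|_{L^2_a}\le C|\xi|$, and $\LL w^\pm\le|\xi|$ by Lemma~\ref{L:sub}. By (A1),
\[
\|w\|_{L^\infty}+\|\nabla_Xw\|_{L^2_a}\le C|\xi|.
\]
The first bound controls $\nabla_{x,t}V$, and the second gives $\|V^{[h]}\|_{L^2_a}\le C|h|^2$. Now take $W=\frac12(V(\cdot+h)+V(\cdot-h))$ in Lemma~\ref{L:sub}. We find $\LL(V^{[h]})^-\le|h|^2$, and (A1) yields $V^{[h]}\ge-C|h|^2$.

It remains to prove H\"older continuity in $y$. The mean of $V(\cdot,y,\cdot)$ over $Q_r(x,t)$ is within $Cr$ of $V(x,y,t)$. By the Cauchy--Schwarz inequality, the means at heights $y_1<y_2$ differ by at most
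\[
Cr^{-\frac{n+2}2}\|\p_yV\|_{L^2_a}\Big(\int_{y_1}^{y_2}|y|^{-a}dy\Big)^{1/2}\le Cr^{-\frac{n+2}2}(y_2-y_1)^{s/2}.
\]
Choose $r=(y_2-y_1)^{s/(n+4)}$.
\end{proof}

\subsection{The barrier}
Let $N=(n+1)/(1+a)$. Define $\delta\in(0,\frac14)$ by $(4\delta)^{2s}+N(4\delta)^2=\frac12$, and set
\[
\A_r=\Q_r\cap\{|y|\ge\delta r\}.
\]

\begin{lemma}\label{L:bar}
Let $m>0$ and let $z$ be continuous in $\Q_r$. Suppose that $\LL z\ge-m/r^2$ in $\{y\ne0\}\cup\{z<0\}$, and that
\[
z\ge-m\ \text{ in }\Q_r,\qquad z\ge m\ \text{ in }\A_r.
\]
Then $z\ge m(|y|/r)^{2s}$ in $\Q_{r/2}$.
\end{lemma}

\begin{proof}
By scaling, let $r=4$. Fix $(x_0,t_0)\in Q_2$ and consider
\[
b=|y|^{2s}+Ny^2-|x-x_0|^2-(t_0-t)\quad\text{in }\ B_1(x_0)\times(-4\delta,4\delta)\times(t_0-1,t_0].
\]
Since $|y|^a\p_y|y|^{2s}=2s\operatorname{sgn}y$ is nondecreasing, $\LL|y|^{2s}\le0$. Hence $\LL b\le1+2n-2N(1+a)=-1$.

We have $b\le\frac12$ on $|y|=4\delta$, and $b\le-\frac12$ on the rest of the parabolic boundary. Thus $2mb\le z$ on all of it. Since $b\le0$ on $\{y=0\}$, the set $\{2mb>z\}$ lies in $\{y\ne0\}\cup\{z<0\}$, where $\LL(2mb-z)\le0$. By (A3), $z\ge2mb$. In particular $z(x_0,y,t_0)\ge2m|y|^{2s}$ for $|y|\le4\delta$. For larger $|y|$ the conclusion is part of the hypothesis.
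\end{proof}

\begin{rmrk}\label{R:quot}
We shall use the lemma for expressions containing derivatives of $V$. This always means that we apply it to difference quotients of step $h>0$, and then let $h\to0$. Two facts justify this. First, the proof at a point with $t_0<0$ uses only a compact subset of $\B_r\times(-r^2,0)$, and the case $t_0=0$ follows by continuity in $\{y\ne0\}$. Second, a difference quotient is an average of the derivative along a segment on which $y$ is constant, so it inherits bounds from the derivative.

For $V_\xi+\la V_{nn}$ with $\la\ge0$ we use
\[
z=h^{-1}\big(V(\cdot+h\xi)-V\big)+\la h^{-2}V^{[he_n]}.
\]
All translates of $V$ enter $z$ with nonnegative coefficients. So a point of $\{y=0\}$ where $z<0$ lies in $\Omega$. Near such a point $\LL V=F$, while the translates are supersolutions. Therefore $\LL z\ge-(|\xi|+\la)\|F\|_*$ in $\{y\ne0\}\cup\{z<0\}$.
\end{rmrk}

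\section{Blowups and a cone of monotonicity}\label{S:cone}

From now on we fix $\beta=(3+s)/2$, so that $\kappa_0<\beta<2$.

\begin{lemma}\label{L:global}
Let $u=u(x,y)$ be continuous in $\R^{n+1}$, even in $y$ and convex in $x$. Suppose that $u(\cdot,0)\ge0$, $u(0)=0$ and $|u|\le C(1+|X|)^\beta$. Suppose also that $\LL u\ge0$, with equality outside $\Lambda=\{(x,0)\mid u(x,0)=0\}$. Then either $u=-c|y|^{2s}$ with $c\ge0$, or there is a unit vector $\nu\in\R^n$ such that $u_\nu>0$ in $\{y\ne0\}$.
\end{lemma}

\begin{proof}
Any mollification $\bar u$ of $u$ in $x$ satisfies $\p_y(|y|^a\p_y\bar u)\le-|y|^a\Delta_x\bar u\le0$. So the odd function $|y|^a\p_y\bar u$ is nonincreasing in $y$. It follows that
\begin{equation}\label{decr}
u(x,y)\le u(x,0).
\end{equation}
If $u$ does not depend on $x$, the equation and \eqref{decr} give the first alternative. Otherwise, by discarding variables, we may assume that $n\ge1$ and that $u$ is not invariant in any direction of $\R^n$.

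\emph{Claim: $\Lambda$ is unbounded.} Suppose that $\Lambda\subset\B_R$. Take a smooth radial function $\eta\ge0$, $\eta\not\equiv0$, supported in $\B_2\setminus\B_1$, and let $\eta_R=R^{-n-1-a}\eta(\cdot/R)$. On radial functions $\LL=-r^{-n-a}\p_r(r^{n+a}\p_r)$, and $\int\eta_R|y|^a$ does not depend on $R$. So for $R'>R$ there is a radial $\zeta\in C_0^\infty$, constant in $\B_R$, with $\LL\zeta=\eta_R-\eta_{R'}$.

The function $\Delta_x\zeta$ vanishes near $\Lambda$. Hence $\int u\,\LL(\Delta_x\zeta)|y|^a=0$, that is,
\[
\int\eta_R\,\Delta_xu\,|y|^a=\int u\,\Delta_x\eta_R\,|y|^a=\int u\,\Delta_x\eta_{R'}|y|^a=O\big((R')^{\beta-2}\big).
\]
Let $R'\to\infty$. The nonnegative solution $\Delta_xu$ then vanishes on an open subset of $\{y>0\}$, and so in all of $\{y>0\}$. Being convex and harmonic in $x$, $u$ is affine in $x$. Since $u(\cdot,0)\ge0=u(0)$, we get $u(\cdot,0)\equiv0$. This contradicts $\Lambda\subset\B_R$ and proves the claim.

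The unbounded closed convex set $\Lambda$ contains the origin, and therefore a ray $\{-\ell\nu\mid\ell\ge0\}$. By \eqref{decr}, each $u(\cdot,y)$ is bounded above on this ray. A finite convex function that is bounded above on a ray is nonincreasing in the direction of the ray everywhere. So $u_\nu\ge0$. Since $u_\nu\not\equiv0$, the strong maximum principle gives $u_\nu>0$ in $\{y\neq 0\}$.
\end{proof}

\begin{prop}\label{P:cone}
There is an integer $K=K(n,a)\ge10$ with the following property. Let $V$ be a solution in $\Q_K$, and let $(0,\tau)\in\Gamma$ for some $\tau\in[-1,0]$. Suppose that
\[
\|F\|_*\le1/K,\qquad|\p_tV|\le1/K,\qquad D^2_xV\ge-1/K,
\]
and that $\sup_{\B_R}|V(\cdot,\tau)|\le R^\beta$ for $1\le R\le K$, with equality for $R=1$. Then, after a rotation of $\R^n$,
\begin{equation}\label{cone}
|\nabla_{x,t}V|+(V_{nn})^-+|y|^{2s}\le KV_n\le K^2\quad\text{in }\Q_4.
\end{equation}
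\end{prop}

\begin{proof}
Otherwise there is a counterexample $V_k$, $\tau_k$ for every $K=k\ge10$. The $V_k$ are locally uniformly bounded. By Proposition~\ref{P:basic}, rescaled, a subsequence converges locally uniformly, with gradients converging weakly in $L^2_a$ on compact sets. The limit $u$ does not depend on $t$, satisfies the hypotheses of Lemma~\ref{L:global}, and has $\sup_{\B_1}|u|=1$.

Suppose first that $u=-|y|^{2s}$. For large $k$, Lemma~\ref{L:bar} applies to $z=-V_k$, with $r=4$ and $m=\frac12(4\delta)^{2s}$. It gives $V_k=0$ on $Q_2$, which contradicts $(0,\tau_k)\in\Gamma$.

So, after a rotation, $u_n>0$ in $\{y\ne0\}$. Choose $m>0$ such that $u_n\ge4m$ in $\A_8$. For large $k$ we have $\p_nV_k\ge3m$ in $\A_8$, by (A4). By semiconvexity and uniform convergence, we also have
\[
\p_nV_k\ge V_k-V_k(\cdot-e_n)-1/k\ge-m/4\quad\text{in }\Q_8.
\]
By Proposition~\ref{P:basic}, $|\nabla_{x,t}V_k|\le C$ in $\Q_8$. Fix $\theta\in(0,1)$ with $\theta C\le m/4$. For $|\xi|\le1$ and $\la\in\{0,1\}$, consider
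\[
z=\p_{e_n+\theta\xi}V_k+\la\,\p_{nn}V_k .
\]
The first term is at least $-m/2$ in $\Q_8$ and at least $2m$ in $\A_8$. The second is at least $-1/k$. By Lemma~\ref{L:bar} and Remark~\ref{R:quot}, $z\ge m(|y|/8)^{2s}$ in $\Q_4$ for large $k$, uniformly in $\xi$ and $\la$. Minimizing over $\xi$ and $\la$ at each point, we obtain
\[
\p_nV_k\ge\theta|\nabla_{x,t}V_k|+(\p_{nn}V_k)^-+m(|y|/8)^{2s}\quad\text{in }\Q_4.
\]
The constants $m$, $\theta$, $C$ do not depend on $k$. So $V_k$ satisfies \eqref{cone} with $K=k$ when $k$ is large, a contradiction.
\end{proof}

\section{Regular free boundary points}\label{S:reg}

In this section $c$, $C$, $r_0$ and $\alpha$ are positive constants that depend only on $n$ and $a$. We decrease $r_0$ finitely many times without comment.

\begin{prop}\label{P:reg}
Let $V$ be a solution in $\Q_4$ that satisfies \eqref{cone} and $\|F\|_*\le1$. Let $(0,\tau)\in\Gamma$, with $\tau\in[-1,0]$. Then in
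\[
\mathcal N=\{(x,t)\mid|(x',t-\tau)|<1/(4K),\ |x_n|<1,\ t\le0\}
\]
we have $\Lambda=\{x_n\le g(x',t)\}$, where $\nabla_{x',t}\,g\in H^{\alpha,\alpha/2}$. Moreover, for $(x_0,t_0)\in\Gamma\cap\mathcal N$ and $r\le r_0$,
\begin{equation}\label{growth}
cr^{\kappa_0}\le\sup_{B_r(x_0)}V(\cdot,0,t_0)\le Cr^{\kappa_0}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a Lipschitz graph.} By \eqref{cone}, $V$ is nondecreasing along every vector of the cone $\mathcal C=\{(x,t)\mid x_n\ge K|(x',t)|\}$. A point $Z\in\Gamma$ belongs to $\Lambda$ and to the closure of $\Omega$. Hence, within $Q_4$,
\begin{equation}\label{twocones}
Z-\mathcal C\subset\Lambda,\qquad Z+\operatorname{int}\mathcal C\subset\Omega.
\end{equation}
Apply this first to $Z=(0,\tau)$. For $|(x',t-\tau)|<1/(2K)$, the nondecreasing function $x_n\mapsto V(x',x_n,0,t)$ has a last zero $g(x',t)\in(-\frac12,\frac12)$. Applying \eqref{twocones} to the points of the graph of $g$ shows that $g$ is $K$-Lipschitz. So in this region $\Lambda=\{x_n\le g\}$, and $\Gamma$ is the graph of $g$.

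In the remaining steps we fix a point of $\Gamma\cap\mathcal N$ and translate it to the origin.

\medskip
\emph{Step 2: the Carleson estimate.} Let $H_r$ be the value of $V_n$ at the point $P_r=(0,r,-2r^2)$. By \eqref{cone}, $H_r\ge r^{2s}/K$. We claim that
\begin{equation}\label{carleson}
V_n\le CH_r\quad\text{in }\Q_r,\qquad r\le r_0.
\end{equation}
Fix $(x,y,t)\in\Q_r$ with $y\ne0$. Put $L=K+4$ and $v(\ell,t)=V(x+\ell re_n,y,t)$. Since $V_{nn}\ge-KV_n$, the function $e^{Kx_n}V_n$ is nondecreasing in $x_n$. This gives the first inequality below:
\[
rV_n(x,y,t)\le2\big[v(L+1,t)-v(L,t)\big]\le2\big[v(L+2,-3r^2)-v(L-1,-3r^2)\big].
\]
The second follows from monotonicity along $\mathcal C$, since $3Kr^2\le r$. Thus $V_n(x,y,t)$ is at most $6$ times the supremum of $V_n(\cdot,-3r^2)$ over $rE$, where
\[
E=\{|x'|\le1,\ |y|\le1,\ L-2\le x_n\le L+3\}.
\]
The set $E$ is a compact subset of the connected open set $D=\B_{3L}\setminus\{y=0,\ x_n\le K|x'|+1\}$. By \eqref{twocones}, $rD\times(-4r^2,0]$ does not meet $\Lambda$. There the forward difference quotients of $V$ in $x_n$ are nonnegative solutions, with right-hand side bounded by $1$. By the Harnack inequality (A2), the supremum is at most $C(H_r+r^2)\le CH_r$. This proves \eqref{carleson}.

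\medskip
\emph{Step 3: regularity of the graph.} Fix a unit vector $\xi\in\R^n\times\R$. Let $\omega(r)\le2K$ be the oscillation of $V_\xi/V_n$ in $\Q_r$. We claim that, for some $\theta=\theta(n,a)\in(0,1)$,
\begin{equation}\label{osc}
\omega(r/2)\le(1-\theta)\,\omega(2r)+Cr^{2-2s},\qquad r\le r_0.
\end{equation}
Write $\omega=\omega(2r)$, and let $\mu$ be the infimum of $V_\xi/V_n$ in $\Q_{2r}$. Then $z_0=V_\xi-\mu V_n\ge0$ in $\Q_{2r}$. Replacing $\xi$ by $-\xi$ if necessary, we may assume that $z_0(P_r)\ge\omega H_r/2$. By (A2) in $\Q_{2r}^+$ and by symmetry,
\[
z_0\ge4m-Cr^2\quad\text{in }\A_r,\qquad\text{where } m=c\,\omega H_r.
\]
By \eqref{carleson}, we can fix $\theta$ so that $\theta\omega V_n\le m$ in $\Q_r$. Then $z=z_0-\theta\omega V_n$ is the derivative of $V$ along a vector of length at most $C$. It satisfies $z\ge-m$ in $\Q_r$ and $z\ge3m-Cr^2$ in $\A_r$.

If $m\ge C'r^2$, with $C'$ large, then Lemma~\ref{L:bar} and Remark~\ref{R:quot} give $z\ge0$ in $\Q_{r/2}$. Hence $\omega(r/2)\le(1-\theta)\omega$. If $m<C'r^2$, then $\omega\le Cr^2/H_r\le Cr^{2-2s}$. This proves \eqref{osc}.

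Iterating, we find $\omega(r)\le Cr^\alpha$ for some $\alpha\in(0,1)$. So at each $Z\in\Gamma\cap\mathcal N$ there is a vector $p(Z)\in\R^n\times\R$, with $p_n=1$ and $|p|\le K$, such that
\begin{equation}\label{p}
\big|\nabla_{x,t}V/V_n-p(Z)\big|\le Cr^\alpha\quad\text{in }\Q_r(Z),\qquad r\le r_0.
\end{equation}
Comparing \eqref{p} at two points shows that $p$ is $\alpha$-H\"older continuous for the parabolic distance.

By \eqref{p}, $V$ is nondecreasing in $\Q_r(Z)$ along every $\xi$ with $\langle p(Z),\xi\rangle\ge Cr^\alpha|\xi|$. It follows that
\begin{equation}\label{flat}
|\langle p(Z),Z'-Z\rangle|\le Cr^\alpha|Z'-Z|\quad\text{for }Z'\in\Gamma\cap Q_r(Z).
\end{equation}
Indeed, otherwise for small $\ve>0$ we would have $V(Z')\ge V(Z+\ve e_n)>0$ or $V(Z)\ge V(Z'+\ve e_n)>0$, and both are impossible. Apply \eqref{flat} to pairs of points, taking the later one as $Z$, and use the continuity of $p$. We conclude that $g$ is differentiable, with $\nabla_{x',t}\,g=-(p_1,\dots,p_{n-1},p_t)\in H^{\alpha,\alpha/2}$.

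\medskip
\emph{Step 4: the growth estimate.} Let $\nu\in\R^n$ be the unit vector in the direction of $(p_1,\dots,p_n)$ at the origin. Then $\nu_n\ge1/K$. By \eqref{flat}, and since $|t|\le r^2$ in $Q_r$, there is $\sigma_r=Cr^{1+\alpha}$ such that
\begin{equation}\label{slab}
\{\langle x,\nu\rangle\le-\sigma_r\}\subset\Lambda,\qquad\{\langle x,\nu\rangle>\sigma_r\}\subset\Omega\qquad\text{in }Q_r.
\end{equation}
Let $\Phi(\ell,y)=(\ell+\sqrt{\ell^2+y^2})^s$. It has locally finite energy and vanishes on the slit $\{y=0,\ \ell\le0\}$. A direct computation shows that $\Phi_{\ell\ell}+\Phi_{yy}+\frac ay\Phi_y=0$ off the slit. Define
\[
\overline\Phi_r=\Phi(\langle x,\nu\rangle+\sigma_r,y),\qquad\underline\Phi_r=\Phi(\langle x,\nu\rangle-\sigma_r,y).
\]
These functions are nondecreasing in $x_n$. For $r\le r_0$ they satisfy
\begin{equation}\label{Phi}
|\overline\Phi_{2r}-\overline\Phi_r|+|\underline\Phi_{2r}-\underline\Phi_r|\le Cr^{s+\alpha s},\qquad\overline\Phi_r,\ \underline\Phi_{2r}\ge cr^s\ \text{ in }\A_r.
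\end{equation}
To absorb the right-hand side, set
\[
\overline w=V_n+\frac{y^2}{1+a},\qquad\underline w=V_n-\frac{y^2}{1+a},
\]
and note that $\LL y^2=-2(1+a)$. By \eqref{cone}, $\underline w\ge|y|^{2s}/(2K)$ in $\Q_{r_0}$.

\emph{Claim: Let $(f_1,f_2)$ be either $(\overline w,\overline\Phi_r)$ or $(\underline\Phi_r,\underline w)$. Let $\la\ge0$ and $m,q>0$. If $f_1\le\la f_2+m$ in $\Q_r$ and $f_2\ge q$ in $\A_r$, then $f_1\le(\la+2m/q)f_2$ in $\Q_{r/2}$.}

Indeed, $z=(\la+2m/q)f_2-f_1$ satisfies $z\ge-m$ in $\Q_r$ and $z\ge m$ in $\A_r$. As in Remark~\ref{R:quot}, replace $V_n$ by a difference quotient: the backward one for the first pair, and the forward one for the second. The two bounds persist, because $\overline\Phi_r$ and $\underline\Phi_r$ are nondecreasing in $x_n$.

Consider a point of $\{y=0\}$ where $z<0$, so that $f_1>0$ there. For the first pair this forces $V>0$, and then $\overline\Phi_r>0$ by \eqref{slab}. For the second pair it means $\underline\Phi_r>0$, and then $V>0$ by \eqref{slab}. In both cases $V$ and the relevant $\Phi$ solve their equations near the point, and the translate of $V$ enters $z$ with a positive coefficient. The $y^2$ term outweighs the difference quotient of $F$. Hence $\LL z\ge0$ in $\{y\ne0\}\cup\{z<0\}$, and Lemma~\ref{L:bar} proves the claim.

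We now show by induction that, for $r=2^{-k}r_0$,
\begin{equation}\label{ind}
\overline w\le\la_k\overline\Phi_r\quad\text{and}\quad\underline\Phi_r\le\la_k\underline w\qquad\text{in }\Q_{r/2},
\end{equation}
where $\la_0\le C$ and $\la_k=\la_{k-1}(1+Cr^{\alpha s})$. For $k=0$, use the claim with $\la=0$ and $m=\sup_{\Q_{r_0}}f_1$. For $k\ge1$, by \eqref{Phi} and the previous case, the claim applies with $\la=\la_{k-1}$ and
\begin{alignat*}{3}
m&=C\la_{k-1}r^{s+\alpha s},&\qquad q&=cr^s&\qquad&\text{for the first pair},\\
m&=Cr^{s+\alpha s},&q&=cr^s/\la_{k-1}&&\text{for the second pair}.
\end{alignat*}
This proves \eqref{ind}. Since $\sum_k2^{-k\alpha s}<\infty$, the $\la_k$ are bounded. Therefore
\[
c\,\underline\Phi_r\le V_n\le Cr^s\quad\text{in }\Q_{r/2}.
\]
Integrate the upper bound in $x_n$, starting from the Lipschitz graph of $g$, and let $y\to0$. This gives the upper bound in \eqref{growth}. Integrating the lower bound along the $x_n$-axis gives
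\[
V(\tfrac r4e_n,0,0)\ge c\int_0^{r/4}(\ell/K-\sigma_r)_+^s\,d\ell\ge cr^{1+s}
\]
for small $r$. This gives the lower bound in \eqref{growth}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Dividing $U$ and $\psi$ by a multiple of $M$, we may assume that $V=U-\psi$ satisfies \eqref{norm} and that $\|\psi\|_{H^{4,2}}\le1$. In this section the constants may also depend on a radius $\rho<1$.

\begin{thrm}\label{T:dich}
Let $(x_0,t_0)\in\Gamma\cap Q_\rho$, and set $S(r)=\sup_{\B_r(x_0,0)}|V(\cdot,t_0)|$ and $d=(1-\rho)/4$. Then
\begin{equation}\label{upper}
V(x,0,t_0)\le C|x-x_0|^{\kappa_0}\quad\text{for }|x-x_0|<d.
\end{equation}
Moreover, either $S(r)\le Cr^\beta$ for all $r\le d$, or $(x_0,t_0)$ has a neighborhood in $Q_1$ in which $\Gamma$ consists of regular points and is a graph as in Theorem~\ref{T2}.
\end{thrm}

\begin{proof}
Let $C_*\ge1$ be the constant of Proposition~\ref{P:basic} for the radius $(1+\rho)/2$, and let $\la=C_*(K/d)^2$. If $S(r)\le\la r^\beta$ for all $r\le d$, there is nothing more to prove, since $\beta>\kappa_0$.

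Otherwise, let $r\in(0,d]$ be the largest radius with $S(r)\ge\la r^\beta$. Since $S\le C_*$, we have $r\le d/K$. By continuity, $S(r)=\la r^\beta$. Put $t_1=\min\{t_0+r^2,0\}$ and
\[
\tilde V(x,y,t)=\frac{V(x_0+rx,ry,t_1+r^2t)}{\la r^\beta},\qquad\tau=\frac{t_0-t_1}{r^2}\in[-1,0].
\]
We have $\tau<0$ unless $t_0=0$. So neighborhoods of $(0,\tau)$ in $Q_K$ correspond to neighborhoods of $(x_0,t_0)$ in $Q_1$, and $(0,\tau)$ is a free boundary point of $\tilde V$.

In $\Q_K$, the time derivative of $\tilde V$, the negative part of $D^2_x\tilde V$, and the norm $\|\cdot\|_*$ of the right-hand side are all at most $C_*r^{2-\beta}/\la\le1/K$. The growth hypothesis of Proposition~\ref{P:cone} holds by the choice of $r$. Thus Propositions~\ref{P:cone} and~\ref{P:reg} apply to $\tilde V$, and they give the second alternative.

Finally, let $\ell=|x-x_0|<d$. If $\ell\ge r$, then $V(x,0,t_0)\le S(\ell)\le\la\ell^\beta\le\la\ell^{\kappa_0}$. If $\ell<r$, then \eqref{growth} and the bound $|\tilde V(\cdot,\tau)|\le1$ in $\B_1$ give
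\[
V(x,0,t_0)\le C\la r^\beta(\ell/r)^{\kappa_0}\le C\la\ell^{\kappa_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
At a regular point $S(r)/r^\beta$ is unbounded, by \eqref{regular} and because $\beta>\kappa_0$. So the second alternative of Theorem~\ref{T:dich} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We prove the estimates in every $\Q_\rho$, $\rho<1$, shrinking the cylinder as needed. The choice $\rho=3/4$ covers the sets in the statement. The bound for $\p_tU$ is in Proposition~\ref{P:basic}.

\medskip
\emph{Step 1: optimal regularity in $x$.} Let $h\in\R^n$ be small. Suppose that $V(\cdot,0,t)$ vanishes at one of the points $x\pm h$. Then either it vanishes at the other, or the segment between them meets $\Gamma$. By \eqref{upper}, in both cases $V^{[h]}(x,0,t)\le C_0|h|^{\kappa_0}$.

Let $w=V^{[h]}-C_0|h|^{\kappa_0}$. At a point of $\{y=0\}$ where $w>0$, both translates of $V$ are therefore positive, and solve their equations nearby. Since $V$ is a supersolution, $\LL w\le|h|^2$ in $\{w>0\}$. By (A3), (A1) and Proposition~\ref{P:basic},
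\[
w^+\le C\big(\|V^{[h]}\|_{L^2_a}+|h|^2\big)\le C|h|^2.
\]
Together with semiconvexity, this gives $|V^{[h]}|\le C|h|^{1+s}$. By the characterization of H\"older spaces through second differences \cite[Chapter~V, \S4]{Ste}, $V(\cdot,y,t)$ is bounded in $C^{1,s}$, uniformly in $(y,t)$. The same is then true of $U$.

\medskip
\emph{Step 2: $\nabla_xU$.} For a unit vector $e\in\R^n$ and small $h>0$, Step 1 gives
\[
\big|U_e-h^{-1}\big(U(\cdot+he)-U\big)\big|\le Ch^s.
\]
So the values of $U_e$ at times $t$ and $t'$ differ by at most $C(h^s+|t-t'|/h)$. The choice $h=|t-t'|^{1/2}$ shows that $\nabla_xU(\cdot,y,\cdot)\in H^{s,s/2}$, uniformly in $y$. Since $\p_tU$ is bounded, this proves (ii). The same comparison at two heights, with the H\"older continuity of $U$, shows that $\nabla_xU$ is H\"older continuous in $y$.

\medskip
\emph{Step 3: $y^a\p_yU$.} Fix a point at height $y>0$. Let $U^\ve$ be the mollification of $U$ in $x$, with an even kernel, at a scale $\ve=cy$ with $c$ small. By Step 1, $|D_x^2U^\ve|\le C\ve^{s-1}$ and $|U-U^\ve|\le C\ve^{1+s}$. Since $\LL(U-U^\ve)=0$ in $\{y>0\}$, (A4) gives $|D^2_x(U-U^\ve)|\le C\ve^{s-1}$ at our point. Hence $W=y^a\p_yU$ satisfies
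\[
|\p_yW|=y^a|\p_tU-\Delta_xU|\le Cy^{a+s-1}=Cy^{-s}.
\]
So $W$ is $(1-s)$-H\"older continuous in $y$, up to $y=0$. It follows that, for small $h>0$,
\[
\bigg|W(x,y,t)-\frac{U(x,y+h,t)-U(x,y,t)}{\int_y^{y+h}\ell^{-a}d\ell}\bigg|\le Ch^{1-s},
\]
because the quotient is a weighted mean of $W(x,\cdot,t)$ over $(y,y+h)$. The denominator is at least $h^2/2$. Taking $h$ fixed shows that $W$ is bounded.

Finally, $U$ is Lipschitz in $(x,t)$. So the values of $W$ at two points of the same height, at distance $\ell$, differ by at most $C(h^{1-s}+\ell/h^2)$. The choice $h=\ell^{1/3}$ completes the proof of (i).
\end{proof}

\begin{rmrk}
In \cite{BDGP} the regular points are also described, equivalently, as the points of frequency $\kappa_0$. We have not used this description. Theorem~\ref{T:dich} applies directly to any free boundary point at which $S(r)$ is not $O(r^\beta)$.
\end{rmrk}

\appendix
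\section{The linear equation}

We list the facts about $\LL$ used above. None of them involves an obstacle or a slit. The first two come from the theory of Chiarenza and Serapioni \cite{CSe}, which applies because $|y|^a$ is an $A_2$ weight. In all of them $M_0\ge0$ is a constant.

\begin{enumerate}[(A1)]
\item \emph{Local boundedness and Caccioppoli inequality.} If $w\ge0$ and $\LL w\le M_0$ in $\Q_R$, and $\rho<R$, then
\[
\|w\|_{L^\infty(\Q_\rho)}+\|\nabla_Xw\|_{L^2_a(\Q_\rho)}\le C(n,a,\rho,R)\big(\|w\|_{L^2_a(\Q_R)}+M_0\big).
\]
One reduces to $M_0=0$ by considering $w-M_0t$.

\item \emph{Interior Harnack inequality.} Let $D\subset\R^{n+1}$ be bounded, open and connected, let $E\subset D$ be compact, and let $T_0<T_1<T_2\le0$. If $w\ge0$ is a weak solution of $\LL w=G$ in $rD\times(T_0r^2,0]$, with $|G|\le M_0$, then
\[
\sup_{rE\times\{T_1r^2\}}w\le C\Big(\inf_{rE\times[T_2r^2,0]}w+M_0r^2\Big),
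\]
with $C$ independent of $r$. One reduces to $G=0$ by subtracting the solution with zero initial and lateral data, which is bounded by $M_0|T_0|r^2$.

\item \emph{Weak maximum principle.} If $w$ is continuous and $\LL w\le M_0$ in $\{w>0\}$, then $\LL w^+\le M_0$. If in addition $M_0=0$ and $w\le0$ on the parabolic boundary of a bounded cylinder, then $w\le0$ in that cylinder. Both statements follow by testing with truncations of $(w-\ve)^+$.

\item \emph{Estimates away from $\{y=0\}$.} In a cylinder $\Q_\ve(x_0,y_0,t_0)$ with $\ve\le|y_0|/2$, the operator $\LL=\p_t-\Delta_X-\frac ay\p_y$ is uniformly parabolic with smooth coefficients. The interior Schauder estimates, in their scale-invariant form, and the strong maximum principle hold there \cite{Lie}. In particular, $\LL w=0$ implies $|D_X^2w(x_0,y_0,t_0)|\le C\ve^{-2}\sup|w|$. If $\LL w$ is Lipschitz, then $\p_tw$ and $D_X^2w$ are locally H\"older continuous.
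\end{enumerate}

\end{document}
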